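# The full symmetry group of the geometric reduction of H3 on an $n$-cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all birational symmetries of the $(1,\dots,1)$-periodic reduction of the ABS equation H3 on an $n$-cube, for every $n\ge5$ and every $q$ that is not a root of unity. They form an extended affine Weyl group, of type $(A_{n-1}+A_1)^{(1)}$ for odd $n$ and $(A_{n-1}+A_1+A_1)^{(1)}$ for even $n$. More strongly, every birational equivalence between two of the resulting $q$-Painlevé equations belongs to this group, up to a reversal that inverts $q$. These equations include the $q$-Garnier system.

## 1. Introduction

We find every birational symmetry of the higher-order discrete Painlevé systems obtained from the quad-equation H3 on an $n$-cube. The symmetry group of a second-order equation can be read from its surface of initial values [3]. In higher order, symmetry groups have been built from explicit generators, which leaves open whether further symmetries exist.

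Joshi, Nakazono and Shi [1] found that the $(1,\dots,1)$-periodic reduction of $\mathrm{H3}_{\delta=0}$ [2] has the symmetry $\widetilde W(A_{n-1}^{(1)})$. For $n=3$ they allowed a free multiplier and added a direction carrying equations of type $H^6$. This gave the full group $\widetilde W((A_2+A_1)^{(1)})$ of the $A_5^{(1)}$-surface. Their method was developed further in [4, 5].

For general $n$, a commuting factor of type $A_1^{(1)}$ goes back to Kajiwara, Noumi and Yamada [6]. For even $n$, a second such factor was obtained from cluster mutations by Okubo and Suzuki [7] and by Masuda, Okubo and Tsuda [8]. The resulting group contains Sakai's $q$-Garnier system [9]. To our knowledge, none of these groups has been shown to be complete when the order of the equations exceeds two.

Here we prove that they are complete for all $n\ge5$. The competing maps are arbitrary birational maps. They are not assumed to respect the parameters, a Lax pair, a Poisson bracket or a cluster structure.

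The idea is to reduce a given symmetry modulo a prime at which $q$ becomes a root of unity. The system then becomes a translation on a hyperelliptic Jacobian, and Torelli's theorem turns the symmetry into a permutation of marked points on a curve. Integrals at roots of unity were obtained from a product of Lax matrices by Joshi and Roffelsen [10]. That product is the curvature used in Di Vizio's arithmetic theory of $q$-difference equations [11]. Our linearisation adapts the classical eigenvector method [12].

Section 2 states the results, and Section 3 describes the group in terms of quad-equations. Section 4 treats roots of unity, and Section 5 proves the theorems. One auxiliary lemma is proved in Appendix A.

## 2. The reduced $n$-cube and its symmetry group

Let $n\ge5$ and $g=\lfloor (n-1)/2\rfloor$. The objects $\eta_1,\xi,\tau,W_3,c_\pm,\infty_\pm$ below exist only for even $n$, and expressions containing them are omitted for odd $n$.

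For a function $w(l)$ on $\mathbb Z^n$, write $w_i=w(l+e_i)$. We consider the system $\mathrm{H3}_{\delta=0}$,
$$\alpha_iww_i+\alpha_jw_iw_{ij}=\alpha_jww_j+\alpha_iw_jw_{ij},\qquad \alpha_i=\alpha_i(0)q^{l_i/2},\tag{2.1}$$
with the periodic condition
$$w(l+e_1+\dots+e_n)=\kappa_\pm w(l).\tag{2.2}$$
The sign is given by the parity of $\sum l_i$, and the multipliers $\kappa_\pm$ are free. Up to the normalisation of $\alpha_i$ and $q$, the case $\kappa_\pm=1$ is the system of [1, Theorem 2].

Initial values are given on the staircase through the origin that takes the steps $e_1,\dots,e_n$ cyclically. Let $\omega_j$ be the value of $w$ at its $j$-th vertex, and let $\beta_j$ be the parameter on the edge $(j-1,j)$. Put
$$X_j=\beta_j\omega_{j-1}\omega_j,\quad Y_j=\frac{\beta_j}{\omega_{j-1}\omega_j},\quad x_j=\frac{X_{j+1}}{X_j},\quad y_j=\frac{Y_{j+1}}{Y_j}.$$
The $x_j,y_j$ have period $n$. They determine the initial data up to scalings and sign changes. The phase space is therefore
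$$\mathbb T_q=\Big\{(x,y)\in(\mathbb C^*)^{2n}:\ \prod_{j=1}^n x_jy_j=q\Big\}.$$
Its *parameters* are the functions
$$a_j=x_jy_j,\qquad \eta=x_1x_2\cdots x_n,\qquad \eta_1=x_1x_3\cdots x_{n-1}.$$
Of these, $d$ are independent, where $d=n$ for odd $n$ and $d=n+1$ for even $n$. The remaining $2g$ coordinates are the dependent variables.

Define the following maps, with indices modulo $n$. Products denote compositions of maps of points.

- $s_j$ sends $(x_j,y_j)$ to $(1/y_j,1/x_j)$. It multiplies $x_{j-1},y_{j+1}$ by $\frac{1+x_j}{1+1/y_j}$ and $y_{j-1},x_{j+1}$ by $\frac{1+y_j}{1+1/x_j}$.
- $\pi$, $r$ and $\iota$ replace every $(x_j,y_j)$ by $(x_{j+1},y_{j+1})$, $(y_j,x_j)$ and $(1/x_{-j},1/y_{-j})$, respectively.
- $\tau$ replaces $(x_j,y_j)$ by $(1/x_j,1/y_j)$ for even $j$ and by $(1/y_j,1/x_j)$ for odd $j$.
- $\mu$ fixes every $a_j$ and sends
$$x_j\mapsto \frac{S_j}{x_{j+1}S_{j+2}},\qquad S_j=1+x_j+x_jx_{j+1}+\dots+x_j\cdots x_{j+n-2}.$$

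Let $G$ be the group they generate. The maps $\iota$ and $\tau$ send $\mathbb T_q$ to $\mathbb T_{1/q}$, and the others preserve $q$. Let $G^+$ be the subgroup of index two that preserves $q$. It contains the lattice shifts $T_1=s_1\cdots s_{n-1}\pi,\ T_2,\dots,T_n$.

**Proposition 1.** *The groups $W_1=\langle s_1,\dots,s_n\rangle$, $W_2=\langle\mu,r\mu r\rangle$ and $W_3=\tau W_2\tau$ are affine Weyl groups of types $A_{n-1}^{(1)}$, $A_1^{(1)}$ and $A_1^{(1)}$. We have*
$$G=(W_1\times W_2\times W_3)\rtimes\Omega,\qquad G^+=\langle s_j,\pi,r,\mu,\iota\tau\rangle,$$
*where $\Omega=\langle\pi,r,\iota,\tau\rangle$ is a group of diagram automorphisms. The translation subgroup $\Lambda$ of $W_1\times W_2\times W_3$ multiplies the parameters by powers of $q$. The exponents embed $\Lambda$ in $\mathbb Z^d$ with finite index.*

This proposition is essentially known [6, 7, 8]. For even $n$, $G^+$ is the group of [7], whose variables are $\varphi_j=x_{-j}$. Its elements of infinite order are $q$-Painlevé equations of order $2g$. The new results are the following.

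**Theorem 1.** *Let $n\ge5$, and suppose that neither $q$ nor $q'$ is a root of unity. Let $t,t'\in G^+$ have infinite order. Every birational map $\Phi:\mathbb T_q\dashrightarrow\mathbb T_{q'}$ with $\Phi t=t'\Phi$ is the restriction of an element of $G$. In particular, $q'=q^{\pm1}$.*

Thus $G^+$ is the normaliser of $\Lambda$ in the whole group $\operatorname{Bir}(\mathbb T_q)$ of birational maps.

**Theorem 2.** *Under the same assumptions on $n,q,q'$, the following hold.*

1. *The groups $\widetilde W(A_{n-1}^{(1)})=\langle s_j,\pi\rangle$ and $\widetilde W(A_1^{(1)})=\langle\mu,r\rangle$ are each other's centralisers in $\operatorname{Bir}(\mathbb T_q)$.*
2. *The birational maps commuting with $T_1,\dots,T_n$ form the group $\langle T_1,\dots,T_n\rangle\times\langle\mu,r\rangle$.*
3. *If $\prod T_i^{k_i}$ on $\mathbb T_q$ is birationally conjugate to $\prod T_i^{k_i'}$ on $\mathbb T_{q'}$, then $k'$ is a permutation of $\pm k$ modulo $(1,\dots,1)$.*

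The lower bound on $n$ cannot be reduced to $4$, where the larger group $W(D_5^{(1)})$ acts [7].

## 3. Equations on an asymmetric $(n+1)$-cube

### 3.1. The additional direction

Equation (2.1) says that the edge function $\alpha_iww_i$ has a potential $u$:
$$u_i-u=\alpha_iww_i.$$
For $\eta\ne1$ there is a unique potential with $u(l+e_1+\dots+e_n)=\eta u(l)$.

If $w$ solves (2.1), so does $1/w$. So does $w/u$, because it has the potential $-1/u$. Hence $\mathring w=u/w$ is a solution too, and
$$w_i\mathring w_i-w\mathring w=\alpha_iww_i.\tag{3.1}$$
Up to a gauge factor, these are the $H^6$-type equations of the asymmetric cube in [1].

From now on $u_j$ denotes the value of $u$ at the $j$-th vertex of the staircase. Then $u_{j-1}=X_jS_j/(\eta-1)$. It follows that $r$ and $\mu$ are the involutions induced by $w\mapsto1/w$ and $w\mapsto w/u$. The step (3.1) is $r\mu$.

### 3.2. Proof of Proposition 1

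The map $s_j$ moves the staircase across one face in each period. It exchanges $\beta_j$ and $\beta_{j+1}$, and sends
$$\omega_j\mapsto\omega_j\,\frac{\beta_j\omega_{j-1}+\beta_{j+1}\omega_{j+1}}{\beta_{j+1}\omega_{j-1}+\beta_j\omega_{j+1}}.\tag{3.2}$$
The Coxeter relations of the $s_j$ follow from consistency around the cube [1, 2]. Since $r$ and $\mu$ send solutions to solutions, they commute with $s_j$ and $\pi$.

The map $\tau$ inverts all $\beta_j$ and those $\omega_j$ with $j$ odd. By (3.2), it commutes with every $s_j$. It also commutes with $r$, and $\pi\tau\pi^{-1}=r\tau$. The map $\iota$ reverses the staircase. It commutes with $r,\mu,\tau$, and conjugates $s_j$ to $s_{-j}$ and $\pi$ to $\pi^{-1}$.

Let $\mu'=\tau\mu\tau$, and let $\tilde u$ be the potential of the $\tau$-transformed data. Then $\mu'$ divides $\omega_j$ by $\tilde u_j$ for even $j$ and multiplies it by $\tilde u_j$ for odd $j$. Taking differences along each edge shows that the new potential is $u_j-\omega_j^2/\tilde u_j$ for even $j$ and $u_j$ for odd $j$. Hence $\mu\mu'$ is
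$$\omega_j\mapsto\frac{\omega_j}{u_j\tilde u_j-\omega_j^2}\quad(j\text{ even}),\qquad \omega_j\mapsto\frac{\omega_j\tilde u_j}{u_j}\quad(j\text{ odd}).$$
This commutes with $\tau$, which exchanges $u$ and $\tilde u$. So $\mu\mu'=\mu'\mu$. Conjugating by $\pi$ and $r$ shows that $W_2$ and $W_3$ commute.

These relations give $\Omega=\langle r,\tau\rangle\rtimes\langle\pi,\iota\rangle$, acting faithfully on the Dynkin diagram. They also define an action of the abstract semidirect product in Proposition 1. Lemma 1 below shows that this action is faithful.

All generators act on the parameters by monomial substitutions. Put $\xi=\eta_1^2a_2a_4\cdots a_n/\eta$.

- $W_1$ acts on the $a_j$ by its usual reflection representation and fixes $\eta,\xi$.
- The two generators of $W_2$ send $\eta$ to $1/\eta$ and $q^2/\eta$, and fix $a_j,\xi$.
- The two generators of $W_3$ act in the same way on $\xi$, and fix $a_j,\eta$.

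The assertions about $\Lambda$ follow. ∎

### 3.3. Ultradiscretisation

Let $V$ be the space of real weights for the $x_j,y_j$ with total sum zero. Given $v\in V$, the weight of a Laurent polynomial on $\mathbb T_q$ is the largest weight of its monomials. This extends additively to products and quotients.

For a birational map $\Phi$, the weights of its components define a continuous piecewise linear map $[\Phi]:V\to V$. It depends only on the monomials in their numerators and denominators.

**Lemma 1.** *The abstract group of Proposition 1 acts over every field and for every $q\neq0$. The map $[\gamma]$ depends neither on the field nor on $q$, and $\gamma\mapsto[\gamma]$ is an injective homomorphism.*

The proof is in Appendix A. In particular, elements of infinite order keep infinite order when $q$ is a root of unity.

## 4. Relation to hyperelliptic curves

In this section the ground field is algebraically closed of characteristic $p>3$, and $q$ has odd prime order $N$. Thus $N\ne p$. Let $K$ be the function field of $\mathbb T_q$, and let $K_0$ be the subfield generated by the parameters.

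### 4.1. The integrals

Normalise $X_1=Y_1=1$, and put $b_j=X_jY_j$, $D=\operatorname{diag}(\eta,1)$ and
$$L_j(z)=\begin{pmatrix}1&X_j\\ zY_j&1\end{pmatrix},\qquad A(z)=D^{-1}L_n\cdots L_1.$$
Since $X_{j+n}=\eta X_j$ and $Y_{j+n}=qY_j/\eta$, we have $L_{j+n}(z)=DL_j(qz)D^{-1}$. Therefore
$$M(z):=A(q^{N-1}z)\cdots A(z)=D^{-N}L_{Nn}\cdots L_1,\qquad M(qz)A(z)=A(z)M(z).$$
It follows that $\operatorname{tr}M=H(z^N)$ and $\det M=\Delta(z^N)$, where
$$H(Z)=\sum_{i=0}^{\lfloor n/2\rfloor}h_iZ^i,\qquad \Delta(Z)=\eta^{-N}\prod_{j=1}^n(1-b_j^NZ).$$
Here $h_0=1+\eta^{-N}$. For even $n$ we have $h_{g+1}=c_++c_-$, where
$$c_+=(b_1b_3\cdots b_{n-1}\eta_1/\eta)^N,\qquad c_-=(b_2b_4\cdots b_n/\eta_1)^N$$
are the leading coefficients of $M_{11}$ and $M_{22}$. Put $F=K_0(h_1,\dots,h_g)$.

The map $s_j$ preserves $L_{j+1}L_j$. The maps $r$ and $\mu$ replace $L_j$ by $\Gamma L_j\Gamma^{-1}$ and $B_jL_jB_{j-1}^{-1}$, where
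$$\Gamma=\begin{pmatrix}0&1\\z&0\end{pmatrix},\qquad B_j=\begin{pmatrix}1/u_j&0\\-1&u_j\end{pmatrix}.$$
Thus $s_1,\dots,s_{n-1}$ preserve $M$, while
$$\pi:M\mapsto L_1ML_1^{-1},\quad r:M\mapsto\eta^N\Gamma M\Gamma^{-1},\quad \mu:M\mapsto\eta^NB_0MB_0^{-1}.\tag{4.1}$$
Restoring the normalisation conjugates $M$ by a diagonal matrix and rescales $z$ by an element of $K_0$. So all these maps preserve $F$.

Fix real numbers $\varepsilon_1>\dots>\varepsilon_g>0$, linearly independent over $\mathbb Q$, with $\varepsilon_1>e:=2(\varepsilon_2+\dots+\varepsilon_g)$. Define a sequence of period $n$ by
$$(U_1,\dots,U_n)=(\varepsilon_1,\ e,\ -\varepsilon_1,\ [0],\ \varepsilon_2,-\varepsilon_2,\ \dots,\ \varepsilon_g,-\varepsilon_g),$$
where the entry $0$ occurs only for even $n$. Put $\operatorname{wt}x_j=-\operatorname{wt}y_j=U_{j+1}-U_j$. All parameters then have weight zero.

**Lemma 2.** *The elements $h_1,\dots,h_g$ are algebraically independent over $K_0$, and $K/F$ is separable. For each $\varphi\in F\setminus K_0$ there is $c\in K_0$ such that $\operatorname{wt}(\varphi-c)$ is a nonzero element of $N\sum\mathbb Z\varepsilon_i$.*

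*Proof.* Apart from factors $\eta^{-N}$, the terms of $h_i$ are products over $2Ni$ positions in $[1,Nn]$, carrying $X$ and $Y$ alternately. The weight of a term is the sum of $U_j$ over its $X$-positions plus the sum of $-U_j$ over its $Y$-positions. Adjacent positions cannot both carry $X$. Hence each sum is at most $N(\varepsilon_1+\dots+\varepsilon_i)$, and exactly one term attains both bounds.

That term is a parameter monomial times $(\nu_1\cdots\nu_i)^{-N}$. Here $\nu_1=x_1x_2$, and for $k>1$, $\nu_k=x_j$ with $j$ the position of $\varepsilon_k$. The $\nu_k$ are part of a system of monomial coordinates of $K$ over $K_0$. Since $p\nmid N$, the leading parts of the differentials $dh_i/h_i$ are linearly independent. This proves the first assertion.

The weights of the $h_i$ are independent over $\mathbb Q$. So every nonzero $\varphi\in F$ has a unique leading term $c\prod h_i^{k_i}$ with $c\in K_0$. Subtracting this term when all $k_i=0$ proves the second assertion. ∎

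### 4.2. The spectral curve

Let $C$ be the smooth projective curve over $F$ given by
$$\lambda^2-H(Z)\lambda+\Delta(Z)=0.$$
Rescale $Z$ and $\lambda$ by two new indeterminates. The $d+g+2$ coefficients of $H$ and $\Delta$ then determine these indeterminates, the parameters and the $h_i$ up to finitely many choices. By Lemma 2, these coefficients are algebraically independent. Hence so are those of $H$ and $R=H^2-4\Delta$.

Thus $C$ is the generic hyperelliptic curve $(2\lambda-H)^2=R(Z)$, with $\deg R=n$ and genus $g$. Let $J$ be its Jacobian.

Zarhin's theorem [13] says that, in characteristic $p>3$, such a Jacobian has geometric endomorphism ring $\mathbb Z$ whenever $n\ge5$ and $R$ has Galois group $\mathfrak S_n$. Consequently $J$ is geometrically simple, it has a unique principal polarisation, and its only automorphisms are $\pm1$.

Write $Q\mapsto Q'$ for the hyperelliptic involution and $\mathfrak h$ for the class of $Q+Q'$. The *marked points* of $C$ are
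$$P_j=(b_j^{-N},0),\qquad P_j',\qquad O_+=(0,\eta^{-N}),\qquad O_-=(0,1),$$
together with the points at infinity. For even $n$ these are $\infty_\pm$, where $\lambda\sim c_\pm Z^{n/2}$. For odd $n$ there is one point $\infty$, which we also write as $\frac12\mathfrak h$. The divisor of $\lambda$ gives
$$P_1+\dots+P_n\sim\tfrac n2\,\mathfrak h.\tag{4.2}$$

**Lemma 3.** *Every $F$-rational divisor class on $C$ has the form*
$$\textstyle\sum_j m_jP_j+m_0O_++m_\infty\infty_++l\,\mathfrak h.\tag{4.3}$$
*The only relations of this form are the multiples of (4.2). The only $F$-rational points of $C$ are the marked points.*

*Proof.* Remove the zeros and poles of $Z$ and $\lambda$, and solve the equation of $C$ for $h_1$. The coordinate ring of the remaining curve is a localisation of $K_0[h_2,\dots,h_g,Z^{\pm1},\lambda^{\pm1}]$, so it has unique factorisation. Hence the removed points generate the divisor class group, which proves the first assertion.

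For the others we use the following fact.

$(*)$ Let $Q_i$ be independent generic points of $C$. If $\sum k_iQ_i+\text{const}$ is the class of a point, then at most one $k_i$ is nonzero, and it equals $\pm1$. If the class is zero, all $k_i$ vanish.

Indeed, $J$ is simple, so a sum of two curves in $J$ is a surface. A single coefficient $k\ne0$ gives a nonconstant morphism $C\to C$ inducing multiplication by $k$ on $J$. Since $g\ge2$, this morphism is a power of Frobenius followed by an isomorphism. A curve with transcendental moduli is not isomorphic to a proper Frobenius twist of itself. So the morphism is an automorphism, and $k=\pm1$.

Now regard $C$ as a fixed curve over the algebraic closure of its field of moduli. Since $R$ and $H$ are generic, $O_+$, $\infty_+$ and $\sum P_j$ are independent generic elements of $C$, $C$ and $|\frac n2\mathfrak h|$.

Suppose (4.3) is zero or the class of a point. Applying $s_1,\dots,s_{n-1}$ shows that this remains true after any permutation of $m_1,\dots,m_n$. The condition is closed, so it survives the specialisation of $\sum P_j$ to
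$$\textstyle\sum_{i=1}^{\lfloor n/2\rfloor}(Q_i+Q_i')\qquad(\text{plus }\infty\text{ for odd }n).$$
For a suitable ordering, the coefficient of $Q_i$ is then $m_{2i-1}-m_{2i}$. By $(*)$, the list $m_1,\dots,m_n$ has no two disjoint pairs of unequal entries. So all its entries but at most one are equal.

Subtracting a multiple of (4.2) leaves $mP_j+m_0O_++m_\infty\infty_++l\,\mathfrak h$. The points $P_j,O_+,\infty_+$ are independent and generic. Another application of $(*)$ gives both remaining assertions. ∎

### 4.3. Linearisation

**Lemma 4.** *The field $K$ is the function field of a torsor $\mathcal X$ under $J$ over $F$. For $t_0=T_1(\mu r)^{-1}$, the map $t_0^N$ is the translation of $\mathcal X$ by $O_+-P_1$.*

*Proof.* Let $\varpi:\tilde C\to C$ be the cover $Z=z^N$, with deck transformation $\sigma(z,\lambda)=(qz,\lambda)$. Its genus is $\tilde g=\lfloor(Nn-1)/2\rfloor$. It is totally ramified at the points over $Z=0,\infty$ and unramified elsewhere. Hence $\varpi^*$ embeds $J$ in the Jacobian of $\tilde C$. We write $\tilde O_\pm,\tilde\infty_\pm$ for the lifts of $O_\pm,\infty_\pm$, and put $\tilde P_j=(1/b_j,0)$.

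Generically $M_{12}(0)\ne0$ and $\deg M_{12}=\tilde g$. Indeed, $M_{12}(0)=\eta^{-N}\sum_{j=1}^{Nn}X_j$. The top coefficient is a monomial for odd $n$. For even $n$ it is a monomial times the sum $1+1/x_1+1/(x_1y_2)+\cdots$ of $Nn$ distinct monomials. Let $\mathcal Z$ be the generic fibre, over $F$, of the open set where both conditions hold. By Lemma 2, it is geometrically reduced of dimension $g$.

*Step 1: the eigenvector divisor.* The $\lambda$-eigenvector of $M$ is
$$\psi=\binom1\rho,\qquad \rho=\frac{\lambda-M_{11}}{M_{12}}=\frac{M_{21}}{\lambda-M_{22}}.$$
Let $E$ be the divisor of finite poles of $\rho$. The polynomial $R(z^N)$ has simple roots, so $M(z)$ is never scalar. Therefore $E$ is cut out by $M_{12}=0$, $\lambda=M_{22}$. It has degree $\tilde g$ and contains no fibre of $z$. So it is the only effective divisor in its class [12].

From $E$ we recover $M_{12}$ up to a factor, and $M_{22}$ modulo $M_{12}$. The value $M_{22}(0)=1$ and, for even $n$, the leading coefficient $c_-$ then determine $M_{22}$. The trace and determinant give $M$ up to diagonal conjugation.

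The kernel of $M(1/b_1)$ is spanned by $(X_1,-1)^T=(1,-1)^T$, which removes this ambiguity. The kernel of $(ML_1^{-1})(1/b_2)$ gives $X_2$, and so on. All these operations are rational. Hence $[E]$ maps $\mathcal Z$ birationally onto its image in $\operatorname{Pic}\tilde C$.

*Step 2: the image lies in one coset of $\varpi^*J$.* Define the order of a vector as the least order of its entries. Multiplication by $A$ raises the order of $\psi$ by one at each $\tilde P_j$, where the eigenline is $\ker A$ and $\det A$ has a simple zero. It changes no other finite order. Write $A\psi=\chi\,\sigma^*\psi$. Then
$$\operatorname{div}\chi=\sigma^*E-E+\textstyle\sum_j\tilde P_j\ \text{ on the affine curve},\qquad \prod_{i=0}^{N-1}(\sigma^i)^*\chi=\lambda.$$
At $\tilde O_+$ and $\tilde O_-$, the function $\chi$ takes the values $\eta^{-1}$ and $1$. At $\tilde\infty_+$ the function $\rho$ is finite, so $z^{-n/2}\chi$ equals the leading coefficient of $A_{11}$, which lies in $K_0$.

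Take two geometric points of $\mathcal Z$, with data $(E,\chi)$ and $(\hat E,\hat\chi)$. The function $\chi/\hat\chi$ has norm one. By Hilbert's Theorem 90 it equals $\sigma^*\theta/\theta$ for some function $\theta$. So $E-\hat E-\operatorname{div}\theta$ is $\sigma$-invariant.

We have $\chi/\hat\chi=1$ at every ramification point except possibly one. At those points, $N$ divides the order of $\theta$. The same then holds at the last point, because the invariant divisor has degree zero. So this divisor is pulled back from $C$.

Both $\mathcal Z$ and $J$ have dimension $g$. The closure of the image of $\mathcal Z$ is therefore a coset of $\varpi^*J$, defined over $F$. This is $\mathcal X$.

*Step 3: the map $t_0$.* We do not renormalise between steps. By (4.1), both $T_1$ and $\mu r$ conjugate $M$. The new eigenvectors are $L_1\psi$ and $B\Gamma\psi$, where $B$ is constant and lower triangular. Let $E_1,E_2$ be the new divisors. As in Step 2, on the affine curve
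$$\operatorname{div}(1+X_1\rho)=E_1-E+\tilde P_1,\qquad \operatorname{div}\rho=E_2-E+\tilde O_+.$$
The quotient $X_1+1/\rho$ has an affine divisor of degree zero. For even $n$ it is a unit at $\tilde\infty_-$, where $\rho$ has a pole. So in both cases it has no zero or pole at infinity, and
$$E_1\sim E_2+\tilde O_+-\tilde P_1.$$

The map $t_0$ multiplies $b_1$ and $\eta$ by $q$ and fixes the other $b_j$. It fixes $\xi$, since $\pi$ and $r$ both send $\xi$ to $q/\xi$. Its action on the parameters is monomial, so it multiplies $\eta_1$ by a power of $q$. Hence $t_0^N$ fixes $F$ and adds $\sum_i(\tilde O_+-\sigma^i\tilde P_1)=\varpi^*(O_+-P_1)$ to $[E]$. ∎

### 4.4. Maps that preserve the field of integrals

Let $\mathcal G$ be the group of birational maps of $\mathbb T_q$ that send the field $F$ onto itself.

**Lemma 5.**

1. *Each element of $\mathcal G$ of infinite order has a power that is a translation of $\mathcal X$ with Zariski dense orbits. Its periodic functions are exactly the elements of $F$.*
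2. *$G^+\subset\mathcal G$.*
3. *If $N$ exceeds a bound depending only on $n$, every element of $\mathcal G$ has the form $\gamma$ or $\gamma\Psi$. Here $\gamma\in G^+$, and $\Psi$ fixes $F$ pointwise and acts on $\mathcal X$ with linear part $-1$.*

*Proof.* Birational maps between torsors under abelian varieties are isomorphisms. So $\Phi\in\mathcal G$ induces a semilinear automorphism of $J$, which preserves its unique principal polarisation. Torelli's theorem [14] says that, over any field, an isomorphism of polarised hyperelliptic Jacobians comes from a unique isomorphism of the curves. We obtain a semilinear automorphism of $C$.

By Lemma 3, it permutes the marked points and preserves the relation $\sum(P_j-P_j')\sim0$ up to sign. After composing with the hyperelliptic involution if necessary, we get an automorphism $c_\Phi$ that permutes $P_1,\dots,P_n$. The map induced by $\Phi$ on $J$ is $\pm c_\Phi$.

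This defines a homomorphism $\mathcal G\to\Sigma$. Here $\Sigma$ is the group of permutations of the marked points that commute with the involution and preserve $\{P_1,\dots,P_n\}$. It is the product of $\mathfrak S_n$ with a group of order $2$ for odd $n$, or with a dihedral group of order $8$ for even $n$.

Suppose $\Phi$ lies in the kernel. The functions $Z$ and $\lambda$ are determined by their divisors and by $Z(P_1)=\lambda(O_-)=1$, so $c_\Phi$ fixes them. Hence $\Phi$ fixes $h_i,b_j^N,\eta^N,c_\pm$. It therefore acts on $F$ by multiplying the parameters by powers of $q$.

*(1)* By the last paragraph, $\mathcal G$ acts on $F$ through a finite group. Since $\operatorname{Aut}J=\{\pm1\}$, every element has a power that is a translation. A translation of infinite order has dense orbits, because $J$ is simple. This proves (1).

*(2)* The maps $s_j,\pi,r,\mu$ lie in $\mathcal G$ by Section 4.1. The map $\iota\tau$ normalises $W_1$, which has elements of infinite order by Lemma 1. So it preserves $F$ by (1).

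*(3)* We first show that $G^+\to\Sigma$ is onto. By Section 4.1, $s_j$ induces the transposition of $P_j,P_{j+1}$ for $1\le j<n$. The map $\mu$ exchanges $O_\pm$. It fixes $\infty_\pm$, because $B_0$ and the leading coefficient of $M$ are lower triangular.

For even $n$, the map $\iota\tau$ sends $b_j$ to $b_n/b_{n+1-j}$. Since $b_2,\dots,b_n$ are independent, the sets $\{b_j^N\}$ and $\{b_j^{-N}\}$ are not proportional. So $c_{\iota\tau}$ cannot send $Z$ to a multiple of $Z$, and it must exchange $\{O_\pm\}$ with $\{\infty_\pm\}$. These permutations generate $\Sigma$.

Next, the $|\Sigma|$-th powers of elements of $\Lambda$ lie in the kernel. Their exponents form a subgroup of $\mathbb Z^d$ whose index depends only on $n$. If $N$ exceeds this index, they realise every multiplication of the independent parameters by powers of $q$. So every element of $\mathcal G$ fixes $F$ pointwise after composition with an element of $G^+$.

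It remains to show that $G^+$ contains all translations by $J(F)$. Those it contains form a $\Sigma$-stable subgroup, which contains $O_+-P_1$ by Lemma 4. Hence it contains all $O_\pm-P_j$ and $\infty_\pm-P_j$. For even $n$ these generate $J(F)$, by Lemma 3. For odd $n$, all $P_j-\infty$ and $O_\pm-\infty$ have the same image in the quotient. This image is killed by $2$, and by $n$ because of (4.2). So it is zero. ∎

## 5. Equivalences of $q$-Painlevé equations

### 5.1. Proof of Theorem 1 for $q'=q$

Replacing $t,t'$ by a common power, we may assume that $t,t'\in\Lambda\setminus\{1\}$. Suppose that $\Phi\notin G^+$. By Lemma 1, at most one $\gamma_0\in G^+$ satisfies $[\gamma_0]=[\Phi]$.

Choose a finitely generated ring $\mathcal R\subset\mathbb C$ over which $\Phi$ and $\Phi^{-1}$ are defined, and in which $6$, $q$ and $q-1$ are units. After inverting finitely many more elements, we may assume that modulo every maximal ideal:

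- $\Phi$ is birational and conjugates $t$ to $t'$;
- its numerators and denominators keep all their monomials, so that $[\Phi]$ is unchanged;
- it differs from $\gamma_0$, if $\gamma_0$ exists.

In a finitely generated domain of characteristic zero, the equation $x+y=1$ has only finitely many solutions in units [15]. The powers of $q$ are distinct, so $1-q^N$ is not a unit for any sufficiently large prime $N$. Reduce modulo a maximal ideal containing it. The residue field is finite, of characteristic $p>3$, and $q$ has order $N$ there. So Section 4 applies.

By Lemma 5(1) and (2), $F$ is the field of periodic functions of both $t$ and $t'$. Hence the reduction $\bar\Phi$ belongs to $\mathcal G$.

Suppose $\bar\Phi=\gamma\Psi$ as in Lemma 5(3). Then $\Psi t\Psi^{-1}=t''$, where $t''=\gamma^{-1}t'\gamma$. As $\Psi$ fixes the parameters, the exponents of $t$ and $t''$ agree modulo $N$. The conjugacy class of $t'$ in $G^+$ is finite, so for large $N$ this forces $t''=t$. Thus $\Psi$ commutes with $t$. But $\Psi$ conjugates every translation of $\mathcal X$ to its inverse, and some power of $t$ is a translation of infinite order. This is impossible.

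Hence $\bar\Phi=\gamma\in G^+$. Then $[\gamma]=[\Phi]$, so $\gamma=\gamma_0$, contrary to the choice of $\mathcal R$. ∎

### 5.2. Proof of Theorem 1 in general

Again take $t,t'\in\Lambda$. Every element of $\Phi^{-1}\Lambda\Phi$ commutes with $t$, so it lies in $G^+$ by Section 5.1. This subgroup is free abelian of rank $d$, and so it meets $\Lambda$ in a subgroup of finite index. Its elements act monomially on the parameters and commute with a full lattice of $q$-shifts. They therefore multiply the parameters by powers of $q$.

Choose a root translation $\delta\in W_1$ with $a_1\circ\delta=q'a_1$ on $\mathbb T_{q'}$. Put $\gamma=\Phi^{-1}\delta\Phi$ and $\varphi=a_1\circ\Phi$. Then
$$\varphi\circ\gamma=q'\varphi.\tag{5.1}$$

We claim that $\varphi$ depends only on the parameters. Otherwise, reduce as in Section 5.1, with $q'$ a unit and with $\varphi$ remaining outside $K_0$. By (5.1) and Lemma 5(1), the divisor of $\varphi$ on $\mathcal X$ is invariant under a translation with dense orbits. So this divisor is zero, and $\varphi\in F$.

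Lemma 2 now gives $c\in K_0$ such that $\operatorname{wt}(\varphi-c)$ is a nonzero element of $N\sum\mathbb Z\varepsilon_i$. However, this weight is a difference of weights of monomials occurring in $\varphi$. It therefore lies in a finite set independent of $N$. For large $N$ this is a contradiction, which proves the claim.

Comparing lexicographically leading monomials in (5.1) shows that $q'$ is a power of $q$. By symmetry, $q$ is a power of $q'$, so $q'=q^{\pm1}$. Composing $\Phi$ with $\iota$ if necessary, we return to Section 5.1. ∎

### 5.3. Proof of Theorem 2

By Theorem 1, the centralisers may be computed in $G^+$. Write its elements as $v_1v_2v_3o$, with $v_i\in W_i$ and $o\in\langle\pi,r,\iota\tau\rangle$. Affine Weyl groups have trivial centre, and their nontrivial diagram automorphisms are outer.

*(1)* An element commuting with $W_1$ has $v_1=1$ and $o\in\langle r\rangle$. If it also commutes with $\pi$, which exchanges the generators of $W_3$, then $v_3=1$. Similarly, an element commuting with $W_2$ has $v_2=1$ and $o\in\langle\pi\rangle$, and commuting with $r$ forces $v_3=1$. The reverse inclusions were shown in Section 3.2.

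*(2)* An element commuting with all $T_i$ acts on the Euclidean space of $W_1$ as a translation preserving the reflecting hyperplanes. It is thus a translation by a weight. After dividing by a product of the $T_i$, it commutes with $W_1$ and $T_1$, hence with $\pi$. Now apply (1).

*(3)* The group $G$ acts on the weight lattice $\mathbb Z^n/\mathbb Z(1,\dots,1)$ through $\pm\mathfrak S_n$. So the assertion follows from Theorem 1. ∎

### 5.4. Staircase reductions and the $q$-Garnier system

In the $(m,n-m)$ staircase reduction of two-dimensional H3, the shift by $m$ horizontal steps is $T_1\cdots T_m$. By Theorem 2(3), these maps are pairwise birationally inequivalent for $1\le m\le n/2$.

For even $n$, Okubo and Suzuki [7] identify three known systems as elements of $G^+$. Suzuki's system is a translation fixing all $a_j$. The $q$-Garnier system has the weight $\pm(1,1,0,\dots,0)$, up to permutation. A power of Tsuda's system has a weight proportional to $(1,0,1,0,\dots,1,0)$. For $n\ge6$, no nonzero multiples of two of these directions are related by $G$. By Theorem 1, no nonzero iterates of two different ones among these maps are birationally conjugate.

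## 6. Conclusion

For $n\ge5$, the geometric reduction of H3 has no birational symmetries outside its extended affine Weyl group, and $q$ is a birational invariant up to inversion. Theorem 2(2) also explains the asymmetric cube of [1]. Up to the existing shifts and $w\mapsto1/w$, every birational lattice direction compatible with the reduced $n$-cube is an iterate of the $H^6$ step (3.1).

The results concern maps that are rational in the parameters as well as in the dependent variables. They do not cover transformations that exist only at special parameter values, such as $\kappa_\pm=1$. A natural next problem is to apply the same reduction argument to the other systems of [6, 8].

## Appendix A. The piecewise linear action of the generators

*Proof of Lemma 1.* The generators are subtraction-free. Each sum in their formulas consists of monomials with coefficient one that remain distinct on $\mathbb T_q$. So $[\gamma]$ is given by the max-plus form of these formulas, for every field and every $q$. Each generator has finite order, so $[\gamma]$ is a homeomorphism.

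Let $\varphi$ be a nonzero Laurent polynomial. For a dense set of $v\in V$, the weight $[\gamma](v)$ selects a unique leading monomial of $\varphi$. Hence $\varphi\circ\gamma\ne0$, and by continuity its weight at every $v$ is the weight of $\varphi$ at $[\gamma](v)$. All compositions are therefore defined, the relations specialise, and $\gamma\mapsto[\gamma]$ is a homomorphism.

The abstract group acts faithfully by isometries on a Euclidean space, with $\Lambda$ as a full lattice. A nontrivial normal subgroup meets $\Lambda$ nontrivially, as one sees by taking a power or a commutator with a translation. The intersection spans an invariant subspace. Using $\tau$ if necessary, this subspace contains the component of $W_1$ or that of $W_2$. So it suffices to find an element of each of $W_1,W_2$ whose image has infinite order. Let $L$ be a large positive number.

For $W_1$, give $\beta_j$ the weight $1$ if $j\equiv1\pmod n$ and $0$ otherwise. Let $f_j$ be the weight of $\omega_{j+1}/\omega_{j-1}$. Take $f_1=-L$ and all other $f_j=L$. When $|f_j|$ is large, (3.2) adds $\operatorname{sgn}(f_j)\operatorname{wt}(\beta_{j+1}/\beta_j)$ to the weight of $\omega_j$.

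Thus $s_n\cdots s_1$ restores the weights of the $\beta_j$. It adds $1$ to the weight of $\omega_1$ and $-1$ to the others in each period. So $f_0$ increases by $2$ and $f_2$ decreases by $2$. This continues for any prescribed number of iterations if $L$ is large enough, so the order is infinite.

For $W_2$, give $x_j$ and $y_j$ the weights $f_j$ and $-f_j$, with $f_1=-1$ and all other $f_j=L$. The weight of $S_j$ is $\sum_if_i-f_{j-1}+\delta_{j,3}$. Since $r\mu$ sends $x_j$ to $a_jx_{j+1}S_{j+2}/S_j$, the map $\pi r\mu$ acts by
$$f_j\mapsto f_j+\delta_{j,0}-\delta_{j,2}.$$
Again this continues for arbitrarily many iterations. So $(\pi r\mu)^{2n}=(r\mu)^{2n}\in W_2$ has an image of infinite order. ∎
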